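\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}

\begin{document}
\title{A linear-time approximation scheme for Steiner forest\\ in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a $(1+\eps)$-approximate Steiner forest in a planar graph can be found deterministically in $2^{\poly(1/\eps)}\,n$ time. The fastest earlier scheme takes $f(\eps)\,n\log^3 n$ time, with $f$ at least doubly exponential.
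\end{abstract}

\section{Introduction}

An instance of \emph{Steiner forest} consists of an undirected graph $G$ with nonnegative edge-lengths and a set $\D$ of vertex pairs, the \emph{demands}. Their members are the \emph{terminals}. A solution is a subgraph connecting the two terminals of every demand, and $\OPT(G,\D)$ is the least length of a solution.

In general graphs, the primal-dual method finds a 2-approximation~\cite{AKR,GW}. The first approximation scheme for planar graphs is due to Bateni, Hajiaghayi, and Marx~\cite{BHM}, and takes $n^{f(\eps)}$ time. Eisenstat, Klein, and Mathieu~\cite{EKM} reduce this to $f(\eps)\,n\log^3 n$, which to our knowledge is still the best bound in terms of $n$. Both build on the $O(n\log n)$ scheme of Borradaile, Klein, and Mathieu~\cite{BKM} for the special case of Steiner tree.

As Feldmann and Lampis~\cite{FL} observe, the spanner used in~\cite{EKM} already makes the dependence on $1/\eps$ doubly exponential. Their algorithm for bounded treewidth, combined with a spanner of Pilipczuk, Pilipczuk, Sankowski, and van Leeuwen~\cite{PPSL}, gives time $2^{\poly(1/\eps)}n^{O(1)}$. We obtain linear time and singly exponential dependence together:

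\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $\eps>0$ and a planar Steiner forest instance of size $n$, finds a solution of length at most $(1+\eps)\OPT$ in $2^{\poly(1/\eps)}\,n$ time.
\end{theorem}

The machine is a word RAM, and each length is an integer occupying one word. Section~\ref{sec:genus} extends the theorem to every fixed orientable genus.

The dependence on $n$ is optimal. Under the Exponential Time Hypothesis, one cannot decide in $2^{o(k)}n^{O(1)}$ time whether a planar instance has a solution with at most $k$ edges~\cite{PPSL}. Taking $\eps=1/(k+1)$ rules out time $2^{o(1/\eps)}n^{O(1)}$. We do not determine the best polynomial in the exponent, and ours has large degree.

\section{Techniques}

\subsection{Notation and tools}

We may assume that $G$ is simple and that the demands form a forest on the terminals. Accuracy parameters are sufficiently small powers of two. We write $|G|$ for the size of $G$ and $\St(Y)$ for the least length of a tree containing the vertex set $Y$. A subgraph $F'$ is a \emph{substitute for $F$ on $X$} if any two vertices of $X$ that are connected in $F$ are connected in $F'$.

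For an edge set $C$, let $\partial C$ be the set of vertices incident both to $C$ and to its complement. A \emph{branch decomposition of width $w$} is a tree of maximum degree three whose leaves are the edges of $G$, such that $|\partial C|\le w$ whenever $C$ is the set of leaves on one side of a tree edge.

We use the following facts about the word RAM.
\begin{itemize}
\item Undirected shortest-path trees~\cite{Thorup} and minimum spanning trees~\cite{FW} take linear time. After $O(n)$ preprocessing, a priority queue on $O(\log n)$ keys takes constant amortized time per operation~\cite{FW}.
\item Union-find on the vertices of a planar graph, with unions along its edges, takes time linear in the size of the graph plus the number of operations~\cite{Gustedt}.
\item Lowest common ancestors take constant time after linear preprocessing~\cite{HT}. Hence, by subtree sums, the union of the paths of a forest between given pairs takes linear time.
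\end{itemize}
The rounded numbers we compute with have $O(\log n)+\poly(1/\eps)$ bits. If the second term dominates, then multiword arithmetic and textbook data structures cost only a factor $\poly(1/\eps)$, so we ignore that case.

\subsection{Framework}

Like the earlier schemes, ours follows the framework of Klein~\cite{Klein}. One finds a \emph{spanner}, a subgraph not much longer than $\OPT$ that contains a near-optimal solution. One \emph{thins} it by contracting a short edge set, solves the result by \emph{dynamic programming}, and \emph{lifts} the solution by adding the contracted edges. Thinning already takes linear time:

\begin{lemma}[Klein~\cite{Klein}]\label{lem:thin}
Given a planar graph $H$ and an integer $p$, one can find in linear time an edge set $S$ of length at most $\len(H)/p$ and a branch decomposition of $H/S$ of width $O(p)$.
\end{lemma}

\subsection{Spanner}

Bateni et al.\ build the spanner in two parts. \emph{Prize-collecting clustering} divides the demands into sets that can be served separately, each spanned by a short tree. The graph is then cut open along each tree, and the construction of~\cite{BKM} is applied. The following version of the second part has polynomial length.

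\begin{lemma}[Pilipczuk et al.~\cite{PPSL}]\label{lem:ppsl}
Let $B$ be a connected plane graph with positive lengths whose outer face is bounded by a simple cycle $C$. In $\poly(1/\delta)|B|\log|B|$ time one can find a subgraph $H$ of length $\poly(1/\delta)\len(C)$ such that $\OPT(H,\D)\le\OPT(B,\D)+\delta\len(C)$ for every set $\D$ of pairs of vertices of $C$.
\end{lemma}

\subsection{Our improvements to the spanner step}

Three logarithmic factors arise in the spanner step of~\cite{EKM}: the primal-dual algorithms use heaps, an edge can belong to $\Theta(\log n)$ subinstances, and each spanner takes $O(n\log n)$ time.

We avoid the first by growing moats in phases, so that every edge examined is contracted. We avoid the second by running the clustering twice, with different amounts of energy. The run with less energy determines which edges a subinstance needs. The run with more energy certifies that the enclosing subinstances may contract those edges.

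\begin{theorem}[Clustering]\label{thm:cluster}
Let $(G,\D)$ be a planar instance of size $n$. In $\poly(1/\eps)\,n$ time one can round the lengths to positive integers so that $\OPT=O(n/\eps)$, losing a factor $1+O(\eps)$, and then find instances $(G_i,\D_i)$ and trees $T_i\subseteq G_i$ such that
\begin{enumerate}
\item the $G_i$ are minors of $G$ of total size $O(n)$, and $T_i$ contains the terminals of $\D_i$;
\item $\sum_i\len(T_i)=O(\eps^{-2})\OPT(G,\D)$;
\item $\sum_i\OPT(G_i,\D_i)\le(1+\eps)\OPT(G,\D)$;
\item solutions $Y_i$ of these instances can be turned in $O(n)$ time into a solution of $(G,\D)$ of length at most $(1+2\eps)\sum_i\len(Y_i)$.
\end{enumerate}
\end{theorem}

To avoid the third, we build the spanner one distance scale at a time. An edge takes part in $O(1/\eps)$ scales, determined by its length and its distance from the tree. Where the structure built so far resembles a shortest path, nothing needs to be added. Elsewhere a potential drops, and the drop pays for applying Lemma~\ref{lem:ppsl} to graphs whose size depends only on $\eps$. The potential, a sum of cluster diameters, comes from work on light distance spanners~\cite{BLW,LS}.

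\begin{theorem}[Spanner]\label{thm:spanner}
Let $G$ be a planar graph with positive integer lengths and let $T$ be a tree of $G$. In $2^{\poly(1/\eps)}(|G|+\len(T))$ time one can find a connected subgraph $H\supseteq T$ of length $\poly(1/\eps)\len(T)$ that contains, for every subgraph $F$ of $G$, a substitute for $F$ on $V(T)$ of length at most $\len(F)+\eps\len(T)$.
\end{theorem}

\subsection{Our improvements to the dynamic programming step}

The dynamic program of~\cite{EKM} takes $O(n\log^2 n)$ time for fixed width and accuracy. Following Feldmann and Lampis~\cite{FL}, we first gather nearby terminals into groups, and then describe the components of a solution by nets with priorities, as in~\cite{BHM}. We let the error allowed at a cluster depend on its own level, rather than on the height of the decomposition. Clusters with many configurations are then exponentially rare.

\begin{theorem}[Dynamic program]\label{thm:dp}
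Given a connected instance $(G,\D)$ of size $n$ and a branch decomposition of width $w\ge2$, one can find a solution of length at most $\OPT(G,\D)+\delta\len(G)$ in $(w/\delta)^{O(w/\delta)}\,n$ time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:cluster}. Then apply Theorem~\ref{thm:spanner} with accuracy $\eps^3$ to each pair $G_i,T_i$, obtaining $H_i$ of length at most $\lambda\len(T_i)$, where $\lambda=\poly(1/\eps)$. Since $\sum_i\len(T_i)=O(n/\eps^3)$, this takes $2^{\poly(1/\eps)}n$ time. Thin $H_i$ with $p=\lceil\lambda/\eps^3\rceil$, apply Theorem~\ref{thm:dp} with $\delta=\Theta(1/p)$, and add the contracted edges. The result solves $(G_i,\D_i)$ with additive error $O(\eps^3)\len(T_i)$. These errors sum to $O(\eps)\OPT$, so properties 3 and 4 give a $(1+O(\eps))$-approximation. Finally rescale $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cluster}}\label{sec:cluster}

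\subsection{Growing moats in phases}

The following is a coarse form of the primal-dual method~\cite{AKR,GW}. Its input has positive, polynomially bounded integer lengths, which it rounds up to powers of two. It maintains a forest $R$ on $V(G)$, whose components we call \emph{cells}. Initial cells containing an edge are \emph{seeds}. At the start of each phase, a rule declares each cell \emph{living} or \emph{dead}. Under all our rules, a dead cell stays dead until it is merged.

\begin{center}
\fbox{\parbox{0.93\linewidth}{
For $j=0,1,2,\ldots$, while some cell is living:
\begin{enumerate}
\item Consider the graph whose vertices are the cells and whose edges are the edges between different cells of rounded length at most $2^j$.
\item Run Dijkstra's algorithm from all living cells at once, \emph{scanning} the edges of a cell only if its distance is at most $2^j$.
\item \emph{Absorb} each dead cell reached by a scanned edge: add to $R$ its parent edge in the search forest.
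\item Add further scanned edges to $R$, creating no cycle, until the ends of every scanned edge are connected in $R$.
\end{enumerate}}}
\end{center}

A \emph{moat} is a pair $(K,j)$, where $K$ is a cell at the end of phase $j$ containing a cell that was living at its start. A subgraph \emph{crosses} the moat if it has a path from such a living cell to a vertex outside $K$.

\begin{lemma}\label{lem:cross}
The sum of $2^j$ over the moats $(K,j)$ crossed by $F$ is at most $6\len(F)$.
\end{lemma}
\begin{proof}
For each crossed moat, take a crossing path with only its last vertex outside $K$. If it has an edge of rounded length greater than $2^j$, charge $2^j$ to that edge. An edge meets at most two moats per phase, so these charges total at most twice its rounded length.

Otherwise the last edge was available but was not scanned, so its end in $K$ had distance greater than $2^j$. The edges of the path whose ends were united in phase $j$ therefore have total rounded length greater than $2^j$. Charge each its rounded length. This happens to an edge at most once. Rounding at most doubles a length.
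\end{proof}

To \emph{prune} a cell $K$, designate at most two of its vertices as protected and start with the tree $R[K]$. Examine the dead cells absorbed during its formation, later phases first, and within a phase children before parents. If such a cell is still present, has no protected vertex, and is left by no remaining edge other than its parent edge, then \emph{drop} it: delete it and that edge. Call the remaining tree $K^\circ$.

\begin{lemma}\label{lem:prune}
Let $N_j$ be the number of cells living at the start of phase $j$ that lie in $K$ and meet $K^\circ$. The edges of $K^\circ$ outside the seeds have length at most $9\sum_j2^jN_j$.
\end{lemma}
\begin{proof}
Fix a phase $j$ that contributes an edge to $K^\circ$, so that $N_j\ge1$. In $K^\circ$, contract the cells existing at the start of the phase, and then the surviving search trees of the phase. We obtain a tree in which $N_j$ vertices represent search trees. Every other vertex is a dead cell that was absorbed later and not dropped, so it has degree at least two or holds a protected vertex. The degrees of the $N_j$ vertices therefore sum to at most $2N_j$.

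Each dead leaf of a surviving search tree holds a protected vertex or contributes to these degrees. So the surviving search trees are a union of at most $2N_j+2$ paths, each of length at most $2\cdot2^j$. Step 4 contributes fewer than $N_j$ edges, each of length at most $2^j$.
\end{proof}

Prune every final cell, and recursively every dropped cell, with no protected vertices. As in~\cite{EKM}, we call the cells pruned in this way \emph{isolated}. They are dead and form a laminar family. The tree $S^\circ$ of an isolated cell $S$ spans the vertices of $S$ outside its children in this family. A living cell is counted in Lemma~\ref{lem:prune} for only one isolated cell.

\paragraph{Implementation.}
Cells are kept by union-find. Each cell has a list of incident edges. The edges of rounded length $2^j$ are appended at the start of phase $j$, and lists are concatenated when cells merge. Scanning a cell empties its list, since all its entries are internal by the end of the phase. Thus each edge is handled $O(1)$ times.

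There are $O(\log n)$ distinct lengths. Dijkstra's algorithm can therefore keep one first-in-first-out queue per length~\cite{OMSW}, with a constant-time priority queue on their heads. All isolated cells are found in one backward pass. In it, keeping an edge marks the cells containing its ends, by walking up the merge forest until a marked cell is met. Apart from evaluating the rule, the time is linear in $n$ and the number of phases.

\subsection{A constant-factor approximation}

Take the union of the paths between demand pairs in a minimum spanning forest, and let $\ell$ be the length of its longest edge. Every solution has an edge at least this long, so $\ell\le\OPT\le n\ell$. If $\ell=0$, the problem is solved. Otherwise delete the edges longer than $n\ell$ and replace each length $a$ by $\lfloor na/\ell\rfloor+1$. In the original units, this adds at most $\ell$ to the length of a forest.

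Run the procedure from singleton cells, a cell being living if it separates a demand. There are $O(\log n)$ phases. No isolated cell separates a demand, so the trees $S^\circ$ form a solution $F_0$.

Let $N_j$ count all cells living at the start of phase $j$. Then $N_0\le2\OPT$. For $j\ge1$, each of these cells is a moat of phase $j-1$ crossed by every solution. Lemmas~\ref{lem:cross} and~\ref{lem:prune} give $\len(F_0)=O(\OPT)$.

To evaluate the rule, keep for each cell a list of the demands meeting it, and discard internal demands from the front until a separated one appears. A living cell with an empty edge list has no effect. So we test only cells that have just been formed or have just received an edge, and the total time is $O(n)$.

Return to the original lengths. Delete the edges longer than $\len(F_0)$, and replace each length $a$ by $\lfloor na/(\eps\len(F_0))\rfloor+1$. In the original units, this adds at most $\eps\len(F_0)$ to any forest. This is the rounding in the theorem. From now on, $\len(F_0)=O(\OPT)=O(n/\eps)$.

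\subsection{Two coupled runs}

Let $\alpha=6/\eps$ and $\beta=168\alpha(1+1/\eps)$. We make an \emph{inner} and an \emph{outer} run, both starting from $R=F_0$. A seed $u$ receives energy $\alpha\len(u)$ in the inner run and $\beta\len(u)$ in the outer run. At the end of phase $j$, each moat spends $2^j$ units of the energy of its seeds, or all that remains if this is less.

An inner cell is living if it has energy left. An outer cell is living if it has energy left or contains a living inner cell.

By induction, the inner partition refines the outer one at the start of every phase. Indeed, the outer search then has more sources and a more contracted graph. So an edge scanned in the inner run is also scanned in the outer run, unless it is already internal there.

For a set $U$ of seeds, write $\len(U)$ for their total length. The next lemma is our form of the exhaustion argument of~\cite{BHM}.

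\begin{lemma}\label{lem:exhaust}
In either run, suppose $F$ connects each seed $u\in U$ to a vertex outside some dead cell containing $u$. Then the initial energy of $U$ is at most $6\len(F)$.
\end{lemma}
\begin{proof}
Each moat for which $u$ paid lies within that dead cell, and $u$ was in a living cell at the start of the moat's phase. So $F$ crosses all these moats. Apply Lemma~\ref{lem:cross}.
\end{proof}

\begin{lemma}\label{lem:through}
Any two vertices of an inner cell $K$ lie on a subtree of the inner forest $R[K]$ of length at most $28\alpha\len(U)$, where $U$ is the set of seeds contained in that subtree.
\end{lemma}
\begin{proof}
Protect the two vertices and take $K^\circ$. For $j\ge1$, a cell counted by $N_j$ spent $2^{j-1}$ in the preceding phase. The seeds that paid had never been in a dead cell. A dropped cell containing one of them would thus contain the whole counted cell, so they belong to $U$. Also $N_0\le\len(U)$. Hence $\sum_j2^jN_j\le3\alpha\len(U)$, and Lemma~\ref{lem:prune} applies.
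\end{proof}

The same count over all living cells gives
\begin{equation}\label{eq:energy}
\textstyle\sum_j2^jN_j\le3(\alpha+\beta)\len(F_0)=O(\eps^{-2})\OPT
\end{equation}
in either run. In particular, visiting every living cell in every phase takes $O(n/\eps^3)$ time.

\subsection{The subinstances}

Let $S$ be an isolated cell of the outer run such that $T_S=S^\circ$ contains a seed. Let $\D_S$ consist of the demands within the seeds of $T_S$. These sets partition $\D$.

If the ends of an edge lie in a common inner cell, take the smallest such cell. The \emph{owner} of the edge is the smallest isolated outer cell containing that inner cell. The graph $G_S$ consists of $T_S$ and the edges owned by $S$, with each maximal inner cell that lies within a child of $S$ contracted to a vertex. These contractions do not touch $T_S$.

Owners are found by lowest-common-ancestor queries. To build the graphs, process all isolated cells from the leaves upward, uniting the ends of the edges owned by a cell after processing it. Each edge appears in at most two graphs, so property 1 holds. Property 2 follows from Lemma~\ref{lem:prune} and~\eqref{eq:energy}.

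For property 3, fix an optimal solution. Let $K(u)$ be the first dead inner cell containing the seed $u$. Call $u$ \emph{lost} if the solution connects it to a vertex outside $K(u)$. By Lemma~\ref{lem:exhaust}, the lost seeds have total length at most $\eps\OPT$. We serve $\D_S$ by the lost seeds of $T_S$, together with the components of the solution that meet its other seeds.

Let $Y$ be such a component, meeting the seed $u$. When $S$ is dead, so are all inner cells in it, and hence $V(Y)\subseteq K(u)\subseteq S$. Each edge of $Y$ is therefore owned by $S$ or lies within a contracted vertex, so $Y$ has a connected image in $G_S$. If $Y$ were also used for $S'$, then $S$ would contain a vertex of $T_{S'}$ and $S'$ a vertex of $T_S$. By laminarity, $S=S'$. This proves property 3.

For property 4, reduce the given solution $Y_S$ to a forest whose leaves are terminals. Its Euler tours split into leaf-to-leaf paths of total length $2\len(Y_S)$. Whenever such a path $P$ passes through a contracted cell, add the path of the inner forest between its entry and exit vertices. This makes $Y_S$ a solution in $G$, and the union of all added paths takes linear time to find.

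To bound their length, expand the contracted vertices of $P$ by the trees of Lemma~\ref{lem:through}, which contain the added paths. Let $U$ be the set of seeds in these trees. Each of them lies in a child of $S$, which is a dead outer cell, and the expanded path connects it to a terminal outside that child. By Lemma~\ref{lem:exhaust},
\[
\beta\len(U)\le6\bigl(\len(P)+28\alpha\len(U)\bigr).
\]
Thus $28\alpha\len(U)\le\eps\len(P)$. Summing over $P$ proves property 4.

\section{Proof of Theorem~\ref{thm:spanner}}

We first handle few terminals, then many terminals at a single scale, and finally all scales.

\subsection{Dividing along root paths}

\begin{lemma}\label{lem:tree}
Let a tree of maximum degree three have nonnegative vertex weights of sum $W$, and let $b>0$. In linear time one can find a set $Z$ of at most $2W/b$ vertices whose removal leaves components each having weight less than $b$ and at most two neighbors in $Z$.
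\end{lemma}
\begin{proof}
Root the tree at a leaf. Working upward, select a vertex and cut off its remaining subtree when that subtree has weight at least $b$. Close the selected set under lowest common ancestors.
\end{proof}

\begin{lemma}\label{lem:divide}
Given a connected planar graph, a rooted spanning tree, a vertex set $X$, and $b\ge1$, one can find in linear time a union $R$ of $O(|X|/b)$ root paths and a partition of the edges into $O(1+|X|/b)$ \emph{regions} such that
\begin{enumerate}
\item the edges at a vertex outside $R$ all belong to one region;
\item each region has fewer than $b$ vertices of $X-V(R)$;
\item the vertices that a region shares with $R$ lie on at most six of the paths.
\end{enumerate}
\end{lemma}
\begin{proof}
Triangulate the graph. The duals of the nontree edges form a tree on the triangles. Giving each triangle the root paths of its three corners yields a tree decomposition~\cite{Eppstein}: the triangles whose paths contain a given vertex form a subtree.

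Assign each edge and each vertex of $X$ to an incident triangle. Apply Lemma~\ref{lem:tree}, weighting a triangle by its assigned vertices. Let $R$ be the union of the paths of the triangles in $Z$. Make one region for each triangle in $Z$ and one for each remaining component. The three properties follow from the subtree property.
\end{proof}

\subsection{Few terminals}

\begin{lemma}\label{lem:few}
Let $G$ be a connected planar graph with positive integer lengths, and let $X$ be a set of at most $M$ vertices. In $(M/\delta)^{O(\delta^{-2})}|G|$ time one can find a subgraph of length $\poly(1/\delta)\St(X)$ that contains, for every subgraph $F$, a substitute on $X$ of length at most $\len(F)+O(\delta)\St(X)$.
\end{lemma}

\begin{proof}
We shrink $G$ to a size independent of $|G|$ and then use Lemma~\ref{lem:ppsl}. Assume $|X|\ge2$. Split vertices, using zero-length edges and preserving planarity, until the maximum degree is three. Take a shortest-path tree rooted in $X$, and let $D$ be the largest distance from the root to a vertex of $X$. Then $D\le\St(X)\le(M-1)D$, so we may delete the vertices at distance more than $MD$. Lemma~\ref{lem:divide} with $b=1$ gives a union $R$ of $O(M)$ shortest paths that contains $X$.

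Say that a family of vertex sets \emph{joins} $Y$ if $Y$ lies in one component of the hypergraph it forms. Its \emph{cost} is the sum of $\St$ over its members.

\medskip\noindent
\emph{Claim. Every $Y\subseteq X$ is joined by a family of $O(M^2)$ subsets of $V(R)$, each of size at most $k=O(\delta^{-2})$, of cost at most $(1+O(\delta))\St(Y)$.}
\medskip

Take an optimal tree for $Y$ with leaves in $Y$ and with the fewest edges outside $R$. It consists of at most $2M$ paths between terminals and branch vertices. Between two visits to the same root path, each of these stays in $R$, since otherwise it could be rerouted along the root path. So each leaves and enters $R$ only $O(M)$ times.

The tree therefore splits into $O(M^2)$ paths in $R$, and trees $J$ that meet $R$ exactly in their leaves, with $O(M^2)$ leaves in all. Each path in $R$ contributes the pair of its ends to the family. The leaves of a tree $J$ lie on at most six root paths. Removing from each of these its intersection with the earlier ones gives at most six disjoint shortest paths, the \emph{sides}.

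Suppress the vertices of degree two in $J$ and root it at a leaf. For a nonroot vertex $v$, let $J_v$ be its subtree, and let $m(v)$ be the distance in $J_v$ from $v$ to a nearest leaf. Call $v$ \emph{pure} if the leaves of $J_v$ lie on one side, and \emph{mixed} otherwise. We simplify the pure subtrees by a variant of an argument of~\cite{BKM}, using the disjoint paths of~\cite{BD}.

To \emph{flatten} a pure vertex $v$, keep of $J_v$ only the path to a nearest leaf, and put into the family the pairs of leaves of $J_v$ that are consecutive along the side. These pairs cost at most the length of the path $P_v$ of $J_v$ between the two extreme leaves. So flattening raises the total cost by at most $m(v)$. Call $v$ \emph{free} if it does not raise the cost. Leaves are free.

Suppose $v$ is not free. Then the edges of $J_v$ off $P_v$ have length less than $m(v)$. In particular, $P_v$ passes through $v$. Give each internal vertex $u\ne v$ of $J_v$ a preferred child, choosing the child on $P_v$ when $u$ is on $P_v$. The paths that go from such a $u$ to its other child and then follow preferred children are edge-disjoint and use no edge of $P_v$. Hence
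\begin{equation}\label{eq:decay}
\textstyle\sum_{u\in V(J_v)-\{v\}}m(u)<m(v).
\end{equation}

Fix a maximal pure vertex $v_0$. Let $s_i$ be the sum of $m(v)$ over the vertices $v$ at depth $i$ in $J_{v_0}$ such that no vertex from $v_0$ to $v$ is free. By~\eqref{eq:decay}, $\sum_{j>i}s_j\le s_i$. The tails of the sequence thus halve at each step, and $s_i\le2^{1-i}\len(J_{v_0})$. Flatten the topmost vertices that are free or have depth $\log_2(2/\delta)$. This costs at most $\delta\len(J_{v_0})$ and leaves at most $2/\delta$ leaves in $J_{v_0}$.

There are at most $2\binom62$ minimal mixed vertices. Otherwise three of their subtrees would have leaves on the same two sides. The interiors of these three subtrees would then form a $K_{3,3}$ minor with the two sides and the rest of the interior of $J$. Apart from $O(1)$ vertices, the mixed vertices therefore form $O(1)$ chains, along which each vertex has one pure child.

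Cut $J$ at the chain vertices whose depth is in one residue class modulo $1/\delta$. At each cut, give the upper part a copy of a path to a leaf through the pure child, so that the two parts share a leaf. These paths are disjoint over all chain vertices, so the best residue class costs $O(\delta)\len(J)$. Each part has $O(1/\delta)$ mixed vertices, hence $O(\delta^{-2})$ leaves. Adding the leaf sets of the parts to the family proves the claim.

\medskip
Choose $\poly(M/\delta)$ \emph{portals} on $R$, including $X$, such that every vertex of $R$ is within distance $\delta D/(kM^3)$ of a portal. Moving each nonportal vertex of the family to its nearest portal adds $O(\delta D/M)$ to the cost.

For every set of at most $k$ portals, compute an optimal Steiner tree by the algorithm of Dreyfus and Wagner~\cite{DW}. With linear-time shortest paths, this takes $O(3^k|G|)$ time per set. Let $Z$ consist of the portals and the branch vertices of these trees, so that $|Z|\le(M/\delta)^{O(k)}$.

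Build a subgraph $K$ by adding, for each pair in $Z$ in turn, a shortest path with as few new edges as possible. Between two visits to an earlier path, the new path uses only old edges. So it creates $O(|Z|^2)$ branch vertices. Contract the zero-length edges again and suppress the nonterminals of degree two. Now $K$ has size $O(|Z|^4)$.

We may assume $\len(F)\le\St(X)$, since an optimal tree for $X$ is a substitute for every subgraph. Applying the claim to the at most $M$ components of $F$ that meet $X$ shows that $K$ contains a substitute of length $\len(F)+O(\delta)\St(X)$. Find a 2-approximate Steiner tree for $X$ in $K$, and cut $K$ open along it. Apply Lemma~\ref{lem:ppsl} and map its output back. The lemma, applied to the boundary pairs connected by the cut-open substitute, gives the required bound.
\end{proof}

\subsection{A single scale}

\begin{lemma}\label{lem:scale}
Let $\Gamma$ be a connected planar graph with positive integer lengths at most $z$. Let $\mathcal A$ be a family of disjoint subtrees, each of diameter at most $z$, and let $X$ be the set of their vertices. Put $\mu=\sum_{A\in\mathcal A}(\len(A)+z)$, and suppose $|X|\le M\mu/z$ with $M\ge1$.

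In $(M/\delta)^{O(\delta^{-2})}|\Gamma|$ time one can find a subgraph $\Gamma'$ of length $\poly(1/\delta)\mu$ with the following property. For any connected subgraphs $Q_1,Q_2,\ldots$ of $\Gamma$, each of length at most $z$, some subgraph of $\Gamma'$ of length at most $\sum_i\len(Q_i)+O(\delta\mu)$ is a substitute on $X$ for every $Q_i$.
\end{lemma}

\begin{proof}
Compute a shortest-path tree from any vertex. The $j$th \emph{slab} is induced by the vertices with distance in $[3jz,3(j+2)z)$. A vertex is in at most two slabs. Each $Q_i$, together with the trees of $\mathcal A$ that it meets, lies in some slab, and we assign it to one such slab. The \emph{terminals} of a slab are the vertices of the trees wholly inside it. Discard slabs without terminals.

Give each slab an artificial root, adjacent to the vertices that have no parent in the slab. The result is planar, because the vertices preceding the slab induce a connected graph. Apply Lemma~\ref{lem:divide} to the terminals with $b=M/\delta$, and remove the artificial root. Over all slabs we obtain $O(\mu/z)$ regions and $O(\delta\mu/z)$ paths, each of length at most $6z$. We put these paths into $\Gamma'$ and into every substitute.

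Contract the paths, and regard the resulting vertices as terminals too. Now each region has at most $b+6$ terminals, and the regions of a slab meet only in terminals. From each region delete the vertices farther than $z$, within the region, from its terminals. Apply Lemma~\ref{lem:few} to each remaining component and add the output to $\Gamma'$.

A path of $Q_i$ between vertices of $X$ breaks into terminal-to-terminal paths within regions, and these survive the deletions. It thus suffices to show that the values $\St$ in the calls to Lemma~\ref{lem:few} sum to $O(\mu)$.

In a region, the edges of the slab's trees link the terminals into at most $6+a$ sets, where $a$ is the number of trees lying in the region and missing the paths. Within a component, every vertex is within $z$ of a terminal and every edge has length at most $z$. So its sets can be connected by adding at most one path of length at most $3z$ per set. Summing over the regions gives $O(\mu)$.
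\end{proof}

\subsection{Cutting a solution into pieces}

We now turn to the graph $G$ and tree $T$ of the theorem. We may assume $G$ is connected. Put $\rho=2^{1/\eps}$ and $t_0=\eps^{-2}$. Multiply all lengths by $\rho t_0$, subdivide $T$ into edges of length one, and let $L=\len(T)$. We need only consider forests $F$ with $\len(F)\le L$, since $T$ is a substitute for every subgraph. It suffices to achieve error $O(\eps L)$.

Compute a shortest-path forest from $V(T)$. The \emph{leg} of a vertex $v$ is its path in this forest. The leg has length $h(v)$ and ends at the \emph{foot} $f(v)\in V(T)$. For an edge $e=uv$ outside $T$, let $\kappa(e)=h(u)+\len(e)+h(v)$. For either end $v$,
\begin{equation}\label{eq:kappa}
2h(v)\le\kappa(e)\le2h(v)+2\len(e),
\end{equation}
and the first edge of the leg of $v$ has $\kappa=2h(v)$.

For a power of two $t\ge t_0$, call $v$ \emph{low} if $2h(v)<t$. The graph $G_t$ consists of the edges $e\notin T$ with $t\le\kappa(e)<2\rho t$, modified as follows: each low end $v$ is moved to $f(v)$, and the edge is lengthened by $h(v)$. Every edge of $G_t$ incident to $V(T)$ has length at least $t/2$. Every vertex $v$ of $G_t$ is still joined to $f(v)$ by a path of length $h(v)$, which we also call its leg.

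The next lemma is a shifting argument over scales. A related one is used for Steiner tree in~\cite{LZZZ}.

\begin{lemma}\label{lem:pieces}
For every forest $F$ there is a family of \emph{pieces}, of total length at most $(1+O(\eps))\len(F-T)$, such that
\begin{enumerate}
\item each piece is a tree in some $G_t$ that meets $V(T)$ and has length between $t/2$ and $8\rho t/\eps$;
\item $F\cap T$, together with any substitutes on $V(T)$ for the pieces, is a substitute for $F$ on $V(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta_i=t_0\rho^{i+U}$ for $i\ge0$, with $U$ uniform in $[0,1)$. An edge $e$ of $F-T$ has \emph{band} $i$ if $\theta_i\le\kappa(e)<\theta_{i+1}$. Its end $v$ is \emph{loose} if $2h(v)<\theta_i$. For $h(v)>0$, by~\eqref{eq:kappa} this has probability at most
\[
\frac{\ln(\kappa(e)/2h(v))}{\ln\rho}\le\frac{\len(e)}{h(v)\ln\rho}.
\]
So we can fix $U$ such that the sum of $h(v)$ over the loose ends is $O(\eps)\len(F-T)$.

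Move each loose end $v$ to $f(v)$, lengthening its edge by $h(v)$. If $v$ had both loose and other ends, add an edge from $v$ to $f(v)$ of length $h(v)$. Connections between vertices of $T$ are preserved. Split the result at $V(T)$ into trees. The ends remaining at a vertex $v\notin V(T)$ all have the band containing $2h(v)$, so each tree has a single band $i$. Its edges are shorter than $\theta=\theta_{i+1}$, and its vertices have $h<\theta/2$.

Make the tree binary with zero-length edges, place the length of each edge on its lower end, and apply Lemma~\ref{lem:tree} with $b=\theta/\eps$. Cut the tree at $Z$, and give each part the legs of its at most two vertices in $Z$. This adds at most $3|Z|\theta/2$, which is at most $3\eps$ times the length of the tree. Each part now has length at most $4\theta/\eps$.

Let $t$ be the power of two with $t\le\theta_i<2t$. Each edge of a part corresponds to a walk in $G_t$ with the same ends and length. Take a spanning tree of the image of each part, and discard those with fewer than two vertices of $T$.
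\end{proof}

\subsection{Stages}

A \emph{stage} is a pair $(t,x)$ of powers of two with $t_0\le t\le x\le16\rho t/\eps$ and $x\le8L$. It is responsible for the pieces in $G_t$ with length in $(x/4,x/2]$. Every piece has a stage. For a stage, put
\[
r=\eps^2t,\qquad y=16x.
\]
Its \emph{successor} is the pair $(t',x')$ with $x'/t'=x/t$ and $\eps^2t'=y$. The stages thus fall into $O(\eps^{-2})$ chains. We start with $H=T$ and process each chain in increasing order, adding edges to $H$.

At the start of a stage, $V(T)$ is partitioned into \emph{nodes}. Each node $a$ has a weight $w(a)$, and the following invariants hold.
\begin{enumerate}
\item[(I1)] $r\le w(a)\le37r$.
\item[(I2)] Any two vertices of $a$ are within distance $w(a)-1$ in $H$.
\item[(I3)] The node $a$ induces a connected subgraph of the graph formed by $T$ and the edges $f(u)f(v)$ with $\kappa(uv)<t$.
\end{enumerate}
The \emph{mass} of a set of nodes is its total weight. Let $\T$ be a spanning tree on the nodes, made of edges of $T$. By (I2), a path of $\T$ of mass $m$ can be followed in $H$, between any vertices of its end nodes, at length at most $m-1$.

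\paragraph{Chunks.}
Working upward in $\T$, cut off the remaining subtree of a node as soon as its mass reaches $y$. Attach any remainder at the root to an adjacent part, if there is one. The parts are the \emph{chunks}. A path within a chunk has mass at most $3y+37r\le4y$. Every chunk has mass at least $y$, unless it is the only one.

The nodes for the first stage of a chain are made by the same procedure, applied to $T$ with unit weights and threshold $r$. A part with $m$ vertices gets weight $\min\{\max\{m,r\},37r\}$. The invariants hold, and the total weight is at most $L+1+r$.

\paragraph{The graph of the stage.}
Take the edges of $G_t$ with $\kappa\le x$. Identify each node $a$ to one vertex, and lengthen an edge by $w(a)$ for each of its ends at $a$. Add each edge $ab$ of $\T$ with length $w(a)+w(b)$, and remove loops. Call the result $\Gamma$. By (I3), a node together with the low vertices whose feet it contains is connected in $G$. So $\Gamma$ is a minor of $G$, and is planar. It is connected, and its edges have length at most $2x$.

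Fix a representative vertex in each node. To \emph{install} a subgraph of $\Gamma$, add to $H$ its original edges and the legs of their low ends. This adds at most its length to $H$. By (I2), each part of an installed subgraph gives a subgraph of $H$, no longer than itself, that connects the corresponding representatives.

Each vertex of $\Gamma$ belongs to the chunk containing its foot. Let $\Pi$ be the simple graph on the chunks in which two are adjacent if an edge of $\Gamma$ joins them. The edges of $\T$ give a spanning tree of $\Pi$, the \emph{chunk tree}.

\paragraph{Windows.}
A \emph{window} $W$ is a path of five chunks, each of degree exactly two in both $\Pi$ and the chunk tree. Let $\Gamma[W]$ be induced by the vertices belonging to these chunks. The window is \emph{straight} if
\begin{enumerate}
\item[(S1)] some path of $\T$ in $W$ has mass at least $\mass(W)-\eps x$, and
\item[(S2)] for all nodes $a,b$ of $W$, the $a$-to-$b$ path of $\T$ has mass at most $\dist_{\Gamma[W]}(a,b)+\eps x$.
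\end{enumerate}
Otherwise it is \emph{bent}. A chunk is \emph{marked} unless it is the middle chunk of a straight window.

\begin{center}
\fbox{\parbox{0.93\linewidth}{
Stage $(t,x)$:
\begin{enumerate}
\item Apply Lemma~\ref{lem:scale} to $\Gamma$ and the subtrees of $\T$ forming the marked chunks, with $z=8y$, $M=z/r$, and $\delta=\eps^4$. Install its output.
\item Choose a maximal family of disjoint $K_{1,3}$ subgraphs of $\Pi$. Extend them, by breadth-first search to depth three, to disjoint trees. Each tree is a \emph{bundle}. For each of its edges, add to $H$ a corresponding edge of $G$ and the legs of both ends.
\item Choose a maximal family of disjoint bent windows avoiding these bundles. Each is also a bundle. If it violates (S2), install a shortest path of $\Gamma[W]$ for one violating pair.
\item Form the nodes of the successor. A bundle of mass $m$ becomes a node of weight $\min\{m-\eps x/4,\,37y\}$. Any other chunk, of mass $m$, becomes a node of weight $\min\{\max\{m,y\},\,37y\}$.
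\end{enumerate}}}
\end{center}

The hypotheses of Lemma~\ref{lem:scale} hold. A chunk $A$ has diameter at most $8y$ as a subtree of $\Gamma$, and it has at most $1+\len(A)/r$ nodes. Note also that $\len(A)\le74\mass(A)$.

\begin{lemma}
The new nodes satisfy the invariants for the successor.
\end{lemma}
\begin{proof}
A bundle has mass at least $4y$, so (I1) holds. Chunks are joined by edges of $T$ or by edges with $\kappa\le x<t'$, so (I3) holds. For (I2), a chunk of mass $m$ has diameter at most $\min\{m,4y\}-1$ in $H$. It remains to consider a bundle of mass $m$.

In a bundle from step 2, a path has at most nine chunks, and it misses some chunk because the tree has a vertex of degree at least three. Passing between consecutive chunks costs at most $x$. So the diameter plus one is at most $\min\{m-y+8x,\,36y+8x\}$, which suffices.

In a window, the diameter plus one is at most $20y$. If (S1) fails, it is also at most $m-\eps x$. Suppose (S2) fails for a path $P$ of mass $p$, so that we install a path of length $d<p-\eps x$ between its ends. Two nodes can be joined by going to $P$ in $\T$ and then taking the shorter way around the resulting cycle. The diameter plus one is thus at most
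\[
(m-p)+(p+d)/2+74r\le m-\eps x/4,
\]
since $r\le\eps^2x$.
\end{proof}

\subsection{Length of $H$}

The \emph{saving} of a new node is its old mass minus its new weight, or zero if this is negative. Let $\Delta$ be the total saving of a stage. The total weight changes in the stage by at most $y-\Delta$. Along a chain, the values $y$ grow geometrically and are $O(L)$. Hence the total weight stays $O(L)$, and
\begin{equation}\label{eq:potential}
\textstyle\sum(\Delta+y)=O(L)\quad\text{along each chain.}
\end{equation}

\begin{lemma}\label{lem:marked}
The parameter $\mu$ in step 1 is $O(\Delta/\eps+y)$.
\end{lemma}
\begin{proof}
A bundle of mass $m$ saves $\max\{\eps x/4,\,m-37y\}=\Omega(\eps m)$. So the bundles have total mass $O(\Delta/\eps)$. If they contain $q$ chunks, then $qy=O(\Delta/\eps)$.

By maximality in step 2, every chunk within distance two of a chunk of $\Pi$-degree at least three is in a bundle. In particular, the edges of the chunk tree at its branch vertices form a forest on bundled chunks. The chunk tree therefore has at most $2q+2$ leaves.

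Consider a marked chunk outside the bundles. All chunks within distance two of it have $\Pi$-degree at most two. Either one of them is a leaf of the chunk tree (or its only vertex), or the chunk is the middle of a bent window. By maximality in step 3, that window meets a bundle. A given leaf or bundled chunk accounts in this way for at most five chunks. So there are $O(q+1)$ marked chunks, and each one outside the bundles has mass at most $37y$ plus its saving.
\end{proof}

By~\eqref{eq:potential} and Lemma~\ref{lem:marked}, the sum of $\mu$ over all stages of all chains is $O(L/\eps^3)$. Step 1 adds length $\poly(1/\eps)\mu$. Steps 2 and 3 add at most the mass of the bundles. Thus $\len(H)\le\poly(1/\eps)L$.

\subsection{Finding a substitute in $H$}

Let $Q$ be a piece of stage $(t,x)$. Since $Q$ meets $V(T)$, \eqref{eq:kappa} shows that its edges have $\kappa\le2\len(Q)\le x$. So $Q$ has a connected image $\bar Q$ in $\Gamma$. It has at most $2x/t$ edge-ends at $V(T)$, so
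\[
\len(\bar Q)\le\len(Q)+O(\eps^2x)\le x.
\]
For a further $O(\eps^2x)$, we can join each vertex of $Q$ in $V(T)$ to any chosen vertex of its node, within $H$.

\begin{lemma}\label{lem:straight}
If $\bar Q$ contains a node of an unmarked chunk, then $H$ contains a substitute for $Q$ on $V(T)$ of length $(1+O(\eps))\len(Q)$.
\end{lemma}
\begin{proof}
Let $a_0$ be that node, $W$ the straight window centered at its chunk, and $P$ the path in (S1). The path $P$ has mass at least $y-\eps x$ in each of the five chunks. A path of $\T$ from the middle chunk to an end chunk contains all of $P$ in the chunk between them, so its mass is at least $y-\eps x$.

Suppose $\bar Q$ has a vertex belonging to an end chunk. Follow $\bar Q$ from $a_0$ to the first such vertex, and then follow its leg. This walk lies in $\Gamma[W]$ and has length at most $2x$, which contradicts (S2). Therefore $\bar Q\subseteq\Gamma[W]$.

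Project the nodes of $\bar Q$ onto $P$ along $\T$, and let $a,b$ be nodes with extreme projections. By (S2), the path of $\T$ from $a$ to $b$ has mass at most $\len(\bar Q)+\eps x$. The subtree spanning the nodes of $\bar Q$ consists of this path and nodes off $P$, which number at most $\eps x/r$. Follow the path in $H$, and attach each further node of the subtree through its neighbor at cost $O(r)$. Then attach the vertices of $Q$ in $V(T)$. The length is $\len(Q)+O(\eps x)$, and $x<4\len(Q)$.
\end{proof}

Every other piece of the stage has all its nodes in marked chunks. By Lemma~\ref{lem:scale}, step 1 provides a common substitute for these pieces, of length at most $1+O(\eps)$ times their total length, plus $O(\eps^4\mu)$. Summing over the stages and using Lemma~\ref{lem:pieces}, we obtain a substitute for $F$ of length
\[
(1+O(\eps))\len(F)+O(\eps^4)\textstyle\sum\mu\le\len(F)+O(\eps L).
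\]
We return the component of $H$ containing $T$.

\subsection{Running time}

Bucket the edges by $\lfloor\log_2\kappa\rfloor$. Each edge belongs to $O(1/\eps)$ graphs $G_t$, hence to $O(\eps^{-2})$ stages. A stage has $O(L/r)$ nodes, and $r$ grows geometrically along a chain. So the graphs $\Gamma$ have total size $O(\eps^{-2})(|G|+L)$.

The nodes of a chain are kept by union-find on the planar graph obtained by contracting all legs. The next tree $\T$ is a spanning tree of the quotient of the current one. When adding a leg to $H$, we stop at the first vertex whose leg has already been added.

A window of mass more than $21y$ violates (S1). Any other window has at most $21y/r=2^{O(1/\eps)}$ nodes, and (S2) is tested by a shortest-path computation from each. A chunk lies in at most five windows. For a window that violates (S1), we skip both the test of (S2) and the installation, which the proof of (I2) does not need. Finally, step 1 has $M=2^{O(1/\eps)}$ and takes $2^{\poly(1/\eps)}|\Gamma|$ time. This completes the proof.

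\section{Proof of Theorem~\ref{thm:dp}}

Attach to each terminal a pendant edge of length zero, its \emph{home}. The decomposition extends with the same width. It suffices to achieve error $O(\delta)\len(G)$.

\subsection{A hierarchy of clusters}

We contract the decomposition tree in rounds, in the manner of~\cite{Frederickson}. Each round contracts a maximal matching among the edges whose ends have degrees summing to at most five, so degrees stay at most three. In a tree with $\nu\ge2$ vertices, at least half have degree at most two. So at least $\nu/4$ edges qualify, and each touches at most three others. The matching thus has at least $\nu/16$ edges.

Each tree vertex represents a set of edges of $G$. The nonempty sets that arise are the \emph{clusters}, and they form a binary hierarchy. Every cluster has $|\partial C|\le3w$. Single edges have \emph{level} one, and a cluster first formed in round $i-1$ has level $i$. There are $O((15/16)^in)$ clusters of level $i$, and they are disjoint.

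\subsection{Grouping the terminals}

A terminal is \emph{active} for $C$ if its home is in $C$ and the home of one of its demand partners is not. Every solution connects it to $\partial C$.

Each cluster gets a family of disjoint \emph{groups} of terminals, each with a representative. Every active terminal is in a group, and every group contains an active terminal. A home has one group, consisting of its terminal. Other single edges have none.

\begin{center}
\fbox{\parbox{0.93\linewidth}{
For each cluster $C$ with children $C_1,C_2$, in order of its level $i$:
\begin{enumerate}
\item Inherit the groups of $C_1$ and $C_2$ that contain a terminal active for $C$.
\item Select a maximal set of their representatives at pairwise distances in $G$ greater than $b_C=\delta\len(C)/(wi^2)$.
\item Merge each other inherited group into a selected group whose representative is within $b_C$ of its own. \emph{Record} this pair of representatives.
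\item For each demand with one home in each child, record the representatives of the groups of $C_1$ and $C_2$ containing its terminals.
\end{enumerate}}}
\end{center}

Let $\D'$ be the set of recorded pairs.

\begin{lemma}\label{lem:groups}
A cluster of level $i$ has $O(wi^2/\delta)$ groups. Every solution of $\D'$ connects each group and is a solution of $\D$. Moreover, $\OPT(G,\D')\le\OPT(G,\D)+5\delta\len(G)$.
\end{lemma}
\begin{proof}
At most $3w$ selected representatives are within $b_C/2$ of $\partial C$. For each of the others, take the initial portion of length $b_C/2$ of a shortest path to $\partial C$. These portions are disjoint and lie in $C$, so there are at most $2wi^2/\delta$ of them.

By induction, the pairs from step 3 connect each group. The pairs from step 4 then connect each demand.

Conversely, take a solution of $\D$ and process the clusters in order. At $C$, each inherited group is already connected, and is connected to $\partial C$. So these groups occupy at most $3w$ components. At most $3w$ additional paths of length at most $b_C$ therefore connect all pairs from step 3. The pairs from step 4 are already connected. The total added is at most $3\delta\len(G)\sum_ii^{-2}$.
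\end{proof}

The groups take $\poly(w/\delta)\,n$ time to construct. Activity is tested by storing, for each group, the highest cluster at which the two homes of one of its demands first meet. The groups of all clusters form a forest parallel to the hierarchy. Step 4 asks for $O(n)$ ancestors at known depths in this forest, and one depth-first search finds them all.

For the distances, an upward pass finds those within $C$ between vertices of $\partial C$. A downward pass then finds the distances in $G$ on each set $\partial C_1\cup\partial C_2$. A path from a representative of $C_1$ to a vertex of $C_2$ or of $\partial C$ meets $\partial C_1$. So the distances among the representatives and boundary vertices at $C$ follow from those at its children in $\poly(wi/\delta)$ time.

\subsection{Simple labelings}

A \emph{labeling} of $C$ maps its representatives to $\partial C$. Consider a list of at most $6w/\delta$ triples $(p,q,v)$, with $p,q$ representatives and $v\in\partial C$. It gives a representative $u$ the label $v$ of the first triple with $\dist(p,u)\le\dist(p,q)$. A labeling obtained in this way is \emph{simple}. A cluster of level $i$ has $(wi/\delta)^{O(w/\delta)}$ simple labelings, and they can be listed within the same time bound.

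\begin{lemma}\label{lem:simple}
There is a solution $F^*$ of $\D'$, of length at most $(1+\delta)\OPT(G,\D')$, such that every cluster has a simple labeling for which $F^*$ connects each representative to its label.
\end{lemma}
\begin{proof}
Let $F$ be an optimal forest for $\D'$. Call two components $Y,Y'$ \emph{close} if
\[
\dist(Y,Y')\le\delta\min\{\len(Y),\len(Y')\}.
\]
Take a rooted spanning forest of this relation, and add a shortest path for each of its edges, charging it to the child. The result $F^*$ has the stated length and connects all close pairs.

Fix $C$. By Lemma~\ref{lem:groups}, its representatives lie in components of $F$ meeting $\partial C$. List these at most $3w$ components by increasing length. Cut an Euler tour of each component $Y$ into $2/\delta$ arcs of length $\delta\len(Y)$. For each arc containing a representative $p$, append a triple $(p,q,v)$, where $q$ is the representative on the arc farthest from $p$ and $v\in V(Y)\cap\partial C$.

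A representative in $Y'$ is labeled by a triple of $Y'$ or of an earlier component $Y$. In the latter case, $Y$ and $Y'$ are close.
\end{proof}

\subsection{The dynamic program}

A \emph{configuration} of $C$ is a triple $(\pi,\sigma,\lambda)$ of two partitions of $\partial C$ and a simple labeling. An edge set $F\subseteq C$ \emph{realizes} it if two conditions hold. First, $\pi$ is the connectivity of $\partial C$ in $F$. Second, after each part of $\sigma$ is identified to one vertex, $F$ connects every pair recorded at or below $C$, and connects every representative of $C$ to its label.

For a single edge, the cost of a configuration is the least length of a realizing set, or infinity if there is none. For a cluster with children $C_1,C_2$, the cost of $(\pi,\sigma,\lambda)$ is the least sum of costs of child configurations $(\pi_j,\sigma_j,\lambda_j)$ satisfying the conditions below. Here $\tau=\pi_1\vee\pi_2\vee\sigma$ is the join of partitions on $\partial C_1\cup\partial C_2$, and $\lambda'=\lambda_1\cup\lambda_2$.
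\begin{itemize}
\item $\pi$ is the restriction of $\pi_1\vee\pi_2$ to $\partial C$.
\item Each part of $\sigma_1$ or $\sigma_2$ lies in a part of $\tau$.
\item $\tau$ relates $\lambda'(p)$ and $\lambda'(q)$ for each pair $\{p,q\}$ recorded at $C$.
\item $\tau$ relates $\lambda(p)$ and $\lambda'(p)$ for each representative $p$ of $C$.
\end{itemize}

Suppose $F_1,F_2$ realize the child configurations. Vertices related by $\tau$ are connected in $F_1\cup F_2$ once the parts of $\sigma$ are identified, so $F_1\cup F_2$ realizes the parent configuration. The root has empty boundary, so the set found there solves $\D'$, and hence $\D$.

Conversely, take $F^*$ from Lemma~\ref{lem:simple}. For each $C$, let $\pi$ and $\sigma$ be the connectivity of $\partial C$ in $F^*\cap C$ and in $F^*$, and let $\lambda$ be the labeling from that lemma. A path between vertices of $\partial C_1\cup\partial C_2$ splits into subpaths in $C_1$, in $C_2$, and outside $C$. So $\tau$ is exactly the connectivity of these vertices in $F^*$, and all four conditions hold. The solution found therefore has length at most
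\[
\len(F^*)\le\OPT(G,\D)+6\delta\len(G).
\]

The time at a cluster is polynomial in the bound on its number of configurations. Since $\sum_i(15/16)^i\,i^a=a^{O(a)}$ for $a\ge2$, the total time is
\[
\sum_iO\bigl((15/16)^in\bigr)\,(wi/\delta)^{O(w/\delta)}=(w/\delta)^{O(w/\delta)}\,n.
\]

\section{Graphs of bounded genus}\label{sec:genus}

\begin{theorem}
For each fixed $g$, Theorem~\ref{thm:main} holds for graphs of orientable genus at most $g$.
\end{theorem}
\begin{proof}
Embeddings take linear time to find~\cite{Mohar}. Planarity was used in three places.

\emph{Clustering.} Section~\ref{sec:cluster} uses only sparsity and fast union-find. In linear time one can find $O(\sqrt{gn})$ vertices whose removal leaves a planar graph~\cite{DV}. Keep the sets of these vertices by relabeling the smaller set, and use the planar structure on the rest. Each planar set stores one removed vertex with which it has been united, if there is one.

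\emph{Spanner.} We cut the surface as in~\cite{BDT}. Delete the edges longer than $L=\len(T)$ and the vertices farther than $L$ from $T$. The tree $T$ and the legs form a spanning tree. Choose a spanning tree of the dual that avoids its edges. At most $2g$ edges are in neither tree. These edges, the legs of their ends, and $T$ form a subgraph of length at most $(6g+1)L$, and cutting along it leaves a disk. Apply Theorem~\ref{thm:spanner} to the disk, using its boundary minus one edge as the tree.

\emph{Thinning.} Run breadth-first search in the dual of $H$. Let $S$ consist of the edges between levels $i$ and $i+1$, for $i$ in the cheapest residue class modulo $p$. Each of the $c$ components of the dual minus $S$ has treewidth $O((g+1)p)$~\cite{Eppstein}. So does its own dual, since duality changes treewidth by $O(g+1)$~\cite{Mazoit}.

Deleting a dual edge either merges two faces or splits one. By Euler's formula, a split creates a component or lowers the genus. Hence $H/S$ arises from the $c$ duals by at most $c-1+g$ identifications of two vertices. Of these, $c-1$ can be chosen to join the components at cut vertices. Each of the others raises the treewidth by at most one. Thus $H/S$ has treewidth $w=O((g+1)p)$. A tree decomposition of width $O(w)$, and from it a branch decomposition of width $O(w)$, can be found in $2^{O(w)}|H|$ time~\cite{Korhonen}.
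\end{proof}

\end{document}
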